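\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cR{\mathcal{R}}
\def\fI{\mathfrak{I}}
\def\fs{\mathfrak{s}}
\def\HFK{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\TB}{TB}
\DeclareMathOperator{\PD}{PD}

\title[Topological concordance and knot Floer classes]{Up to topological concordance the knot Floer class of a knot is arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every topological concordance class of knots meets every local equivalence class of knot Floer complexes of knots. In particular, each such local class is realized by a knot with Alexander polynomial one. For involutive knot Floer homology there is exactly one constraint: the Arf invariant.
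\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Let $\F=\Z/2$ and $\cR=\F[U,V]$. Knot Floer homology assigns to a \emph{knot} $K$, meaning a smooth oriented circle in $S^3$, a bigraded complex $C(K)$ of free $\cR$-modules. Hendricks and Manolescu \cite{HM} equip it with a symmetry $\iota$ that exchanges $U$ and $V$. A \emph{local map} $C(K)\to C(K')$ is a grading preserving $\cR$-linear chain map that becomes a quasi-isomorphism when $U$ and $V$ are inverted. It is \emph{$\iota$-local} if it also commutes with $\iota$ up to homotopy. Two knots are \emph{locally equivalent} (respectively: \emph{$\iota$-locally equivalent}) if such maps exist in both directions.

Smoothly concordant knots are $\iota$-locally equivalent, and the $\iota$-local classes $[K]$ of knots form an abelian group $\fI$ under connected sum \cite{ZemkeSums}. Local equivalence is also called $\nu^+$-equivalence or stable equivalence. The local class determines $\tau$, $\varepsilon$, $\nu^+$, $\Upsilon$, the homomorphisms $\varphi_j$ and the correction terms of surgeries; see \cite{HomSurvey,DHST}. The $\iota$-local class determines the involutive concordance invariants as well.

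We determine what these classes know about topological concordance.

\begin{theorem}\label{thm:main1}
Let $K_0$ and $K_1$ be knots.
\begin{enumerate}
\item Some knot is both topologically concordant to $K_0$ and locally equivalent to $K_1$.
\item Some knot is both topologically concordant to $K_0$ and $\iota$-locally equivalent to $K_1$ if and only if $\Arf(K_0)=\Arf(K_1)$.
\end{enumerate}
\end{theorem}

This combines a construction with an obstruction. The construction gives more than is stated above. We write $4_1$ for the figure-eight knot, so that $2[4_1]=0$, and $s^k$ for the Rasmussen invariant over a field $k$.

\begin{theorem}\label{thm:main2}
For all knots $K_0$ and $K_1$ there is a knot $K$, and a locally flat concordance $A\subset S^3\times[0,1]$ from $K_0$ to $K$, such that
\begin{itemize}
\item $[K]=[K_1]+(\Arf(K_0)-\Arf(K_1))[4_1]$ in $\fI$;
\item $s^k(K)=s^k(K_1)$ for every field $k$;
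\item $K$ and $K_0$ have the same Alexander polynomial and isometric Blanchfield forms;
\item $\pi_1(S^3\setminus K_0)$ maps isomorphically, and $\pi_1(S^3\setminus K)$ maps surjectively, to $\pi_1(S^3\times[0,1]\setminus A)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:arf}
Knots that are $\iota$-locally equivalent have the same Arf invariant.
\end{theorem}

\subsection{Context}
Our starting point is the theorem of Borodzik and Feller \cite{BF} that every link is topologically concordant to a strongly quasipositive link. For knots, it lets one make the smooth invariants $\tau$ and $s$ equal to their upper bounds $g$ and $2g$ in terms of the genus without changing the topological concordance class. It is then natural to ask which smooth properties restrict that class at all. Theorem~\ref{thm:main1} answers this for every property that depends only on the local or $\iota$-local class.

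There is a large literature on realizing particular Floer-theoretic behavior by topologically slice knots. Let $D$ be the positive untwisted Whitehead double of the positive trefoil $T_{2,3}$. Hedden, Kim and Livingston \cite{HKL} showed that $D$ is locally equivalent to $T_{2,3}$. Cables and connected sums of $D$ were then used to imitate the corresponding constructions on the trefoil; see \cite{HomSummand,OSS,KimPark,DHST}. These papers treat specific families. Taking $K_0$ to be the unknot treats all knots at once.

\begin{corollary}\label{cor:alex}
Every knot is locally equivalent to a knot with Alexander polynomial one that has the same Rasmussen invariants over all fields. A knot is $\iota$-locally equivalent to a knot with Alexander polynomial one if and only if its Arf invariant vanishes.\qed
\end{corollary}

For instance, every function that occurs as $\Upsilon_K$ occurs for a knot with Alexander polynomial one. Taking instead $K_1$ to be the unknot shows that every topological concordance class contains a knot with trivial local class and vanishing Rasmussen invariants. In terms of groups, Theorem~\ref{thm:main1} reads as follows.

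\begin{corollary}
The image of the smooth concordance group in $\mathcal{C}^{\mathrm{top}}\times\fI$ is the fibre product $\mathcal{C}^{\mathrm{top}}\times_{\Z/2}\fI$ taken over the Arf invariant. A knot invariant that is preserved both by topological concordance and by $\iota$-local equivalence is a function of the Arf invariant.\qed
\end{corollary}

Among knots with thin knot Floer homology, Theorem~\ref{thm:arf} can be read off from the calculations in \cite{HM}. Kang and Park \cite{KangPark} obtained a $\Z/2$-valued invariant of torsion knots from a coarser equivalence relation; we make no claim about that relation.

The method also refines the theorem of Borodzik and Feller for knots.

\begin{proposition}\label{prop:sqp}
A knot $K_0$ of genus $g$ is topologically concordant to a strongly quasipositive knot $P$ of genus $g$ that is locally equivalent to the connected sum of $g$ positive trefoils.
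\end{proposition}

Subtracting $g$ copies of $D$ from $P$, we see that every topological concordance class contains a difference of strongly quasipositive knots with trivial local class, on which all slice-torus invariants vanish.

Our results concern knots only, and they do not cover invariants of branched covers. We do not determine the subgroup of the smooth concordance group generated by strongly quasipositive knots, a problem raised in \cite{BF}.

\subsection{Outline of Proof}
Theorem~\ref{thm:main1} follows from Theorems~\ref{thm:main2} and~\ref{thm:arf}, since $4_1$ is locally equivalent to the unknot and the Arf invariant is an invariant of topological concordance. Theorem~\ref{thm:arf} is proved by a trace calculation.

For Theorem~\ref{thm:main2} we use the device of \cite{BF}: tying a knot with Alexander polynomial one into a band does not change the topological concordance class. There it is applied to the bands of a Seifert surface. We apply it to bands along which crossings are changed.

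Let $b$ be a band attached to a knot $K$ compatibly with the orientation. Push a finger of $K$ along $b$ from each end, and hook the two fingertips in a clasp with two positive crossings. Call the resulting knot $K_b$. Every change of a negative crossing to a positive one has the form $K\mapsto K_b$, with $b$ in a small ball around the crossing. Let $K_b(J)$ be obtained from $K_b$ by tying a zero-framed knot $J$ into $b$, away from the clasp. Write $\TB(J)$ for the maximal Thurston--Bennequin number of $J$.

\begin{proposition}\label{prop:main}
For every knot $K$ and band $b$ there is an integer $N$ such that all knots $J$ with $\TB(J)\geq N$ satisfy
\[
[K_b(J)]=[K]+[D]+(\Arf(K_b)-\Arf(K))[4_1]
\]
and $s^k(K_b(J))=s^k(K)+2$ for every field $k$.
\end{proposition}

So if $J$ has Alexander polynomial one, then $K_b(J)\#-D$ is topologically concordant to $K_b$, while its local class is that of $K$. Theorem~\ref{thm:main2} follows by doing this at a set of crossings whose change turns $K_1$ into $K_0$.

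To prove the proposition we untangle $b$ in two ways, once by right-handed and once by left-handed twists along circles of linking number $\pm1$. This traps $[K_b(J)]$ between the classes of two connected sums of $K$ with twisted Whitehead doubles of $J$. We then show that the two doubles have the same class.

The inequality for such twists is due to Sato \cite{Sato} in the non-involutive setting. That numerical invariants of a satellite stabilize as the companion becomes very positive is known from \cite{LN,Roberts,LZ}. Here the entire $\iota$-local class stabilizes, and the limit does not remember how $b$ is knotted or linked with $K$.

\section{Proof of Theorem~\ref{thm:arf}}\label{sec:arf}
We first fix conventions. A \emph{complex} is a finitely generated free $\cR$-module with a differential $\partial$ and an integral bigrading $(\gr_U,\gr_V)$ satisfying $\gr_U\equiv\gr_V\pmod 2$. The bidegrees of $U$, $V$ and $\partial$ are $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The Alexander grading is $\frac12(\gr_U-\gr_V)$. A map is \emph{skew} if it exchanges $U$ with $V$ and $\gr_U$ with $\gr_V$. Homotopies between skew maps are also required to exchange $U$ with $V$.

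We write $\widehat H(C)=H_*(C/(U,V))$. A chain map that is an isomorphism on $\widehat H$ is a homotopy equivalence, and so is a quasi-isomorphism between complexes. Differentiating the matrix of $\partial$ with respect to $U$ and $V$ gives chain maps $\Phi$ and $\Psi$ of bidegrees $(1,-1)$ and $(-1,1)$. Up to homotopy, they commute with linear chain maps and are exchanged by skew ones. They make $\widehat H(C)$ a module over $\F[\Phi,\Psi]/(\Phi^2,\Psi^2)$.

We use the following standard properties of $C(K)$; see \cite{HM,ZemkeSums}.
\begin{itemize}
\item The graded Euler characteristic of $\widehat H(C(K))=\HFK(K)$ is the symmetrized Alexander polynomial $\Delta_K$.
\item After inverting either $U$ or $V$, the homology of $C(K)$ is free of rank one.
\item The map $\iota$ is a skew chain map with $\iota^2\simeq1+\Phi\Psi$.
\end{itemize}

Let $M$ be a finite-dimensional bigraded $\F$-vector space with $\gr_U\equiv\gr_V\pmod 2$. Suppose it carries commuting operators $d,u,v$ with $d^2=0$, having the bidegrees of $\partial,U,V$. Let $\Lambda=\F[\xi,\eta]/(\xi^2,\eta^2)$, where $\xi$ and $\eta$ have bidegrees $(1,-1)$ and $(-1,1)$. The \emph{Koszul complex} of $M$ is
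\[
P(M)=\cR\otimes M\otimes\Lambda,\qquad \partial=d+(U+u)\xi+(V+v)\eta .
\]
On it, $\Phi=\xi$ and $\Psi=\eta$.

Regard $M$ as an $\cR$-module through $u$ and $v$. Let $\pi\colon P(M)\to M$ be the $\cR$-linear map that sends $m\xi\eta$ to $m$ and kills $m$, $m\xi$ and $m\eta$. It is a quasi-isomorphism, because $U+u,V+v$ is a regular sequence on $\cR\otimes M$. Moreover, $P(M)$ has a finite filtration with quotients of the form $\cR\otimes(M,d)$. Hence homotopy classes of maps out of $P(M)$ do not change when the target is replaced via a quasi-isomorphism.

For an $\cR$-linear map $f\colon P(M)\to P(M)$ put
\[
\Tr(f)=\tr\bigl(M\to M,\ m\mapsto\pi f(m)\bigr)\in\F .
\]
This is a concrete form of the residue trace of Serre duality. Clearly $\Tr(1)=0$ and $\Tr(\Phi\Psi)=\dim M \bmod 2$.

\begin{lemma}\label{lem:trace}\
\begin{enumerate}
\item Every complex $A$ with finite-dimensional homology is homotopy equivalent to some $P(M)$.
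\item $\Tr$ vanishes on null-homotopic maps.
\item $\Tr(\sigma^2)=0$ for every skew chain map $\sigma\colon P(M)\to P(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Grade $A$ by $\gr_U+\gr_V$. Choose an even $n$ such that $H_*(A)$ vanishes in degrees at most $n$. Let $A'$ be the sum of everything in degrees less than $n$ and a bigraded complement of the cycles in degree $n$. This is an acyclic $\cR$-subcomplex, and $M=A/A'$ is finite-dimensional. Up to homotopy, $\pi$ lifts through $A\to M$ to a quasi-isomorphism $P(M)\to A$.

(2) For a map $h$ on $P(M)$ and $\lambda\in\{1,\xi,\eta,\xi\eta\}$, write $h_\lambda(m)=\pi h(m\lambda)$. If $h$ is $\cR$-linear, then
\[
(\partial h+h\partial)_1=[d,h_1]+[u,h_\xi]+[v,h_\eta],
\]
which has trace zero.

(3) Let $\sigma'$ be the skew map determined by $\sigma'\xi=\eta\sigma'$, $\sigma'\eta=\xi\sigma'$ and
\[
\sigma'(m)=\sigma_{\xi\eta}(m)+\sigma_\xi(m)\xi+\sigma_\eta(m)\eta+\sigma_1(m)\xi\eta .
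\]
Then $\pi\sigma'=\pi\sigma$. Since $\sigma'$ commutes with $U\xi+V\eta$, the map $\partial\sigma'+\sigma'\partial$ sends $M$ into $M\otimes\Lambda$. It also exchanges $U$ with $V$ and $\xi$ with $\eta$. Such a map is determined by its composite with $\pi$, which here is zero. Thus $\sigma'$ is a chain map, and $\sigma'\simeq\sigma$ because $\pi\sigma'=\pi\sigma$. By (2),
\[
\Tr(\sigma^2)=\tr(\sigma_1\sigma_{\xi\eta}+\sigma_{\xi\eta}\sigma_1+\sigma_\xi^2+\sigma_\eta^2)=(\tr\sigma_\xi)^2+(\tr\sigma_\eta)^2 .
\]
The maps $\sigma_\xi$ and $\sigma_\eta$ send bidegree $(p,q)$ to $(q-1,p+1)$ and $(q+1,p-1)$, respectively. As $p\equiv q\pmod2$, neither preserves any bidegree. So both traces vanish.
\end{proof}

\begin{lemma}\label{lem:arf}
Suppose that $C(K)\simeq\cR\oplus P(M)$, where $\cR$ is generated in bidegree $(0,0)$. Let $\alpha\colon\cR\to P(M)$ and $\beta\colon P(M)\to\cR$ be the off-diagonal components of $\iota$. Then $\Arf(K)=\Tr(\alpha\beta)$.
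\end{lemma}
\begin{proof}
Let $\chi(t)$ be the graded Euler characteristic of $M$. Then
\[
\Delta_K(t)=1+(1-t)(1-t^{-1})\chi(t),
\]
so that $\Arf(K)\equiv\frac12\Delta_K''(1)\equiv\chi(1)\equiv\dim M\pmod 2$.

If $\sigma$ is the component of $\iota$ from $P(M)$ to itself, then $\sigma^2+\alpha\beta\simeq1+\Phi\Psi$. Taking traces and using Lemma~\ref{lem:trace} gives $\Tr(\alpha\beta)\equiv\dim M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arf}]
By additivity it suffices to treat a knot $K$ with $[K]=0$. There are then $\iota$-local maps $f\colon\cR\to C(K)$ and $g\colon C(K)\to\cR$, and $gf=1$ by the gradings. Hence $C(K)=f(\cR)\oplus A$ with $A=\ker g$. The off-diagonal components of $\iota$ are null-homotopic.

The complex $A$ becomes acyclic after inverting either variable. Its homology is therefore killed by powers of $U$ and $V$, so it is finite-dimensional. Lemmas~\ref{lem:trace} and~\ref{lem:arf} give $\Arf(K)=0$.
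\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}
Write $[K]\geq[K']$ if there is an $\iota$-local map $C(K)\to C(K')$. This is a partial order on $\fI$ that is compatible with addition; see \cite[Section~2]{ZemkeSums}.

Write $K\rightsquigarrow K'$ if $K'$ is obtained from $K$ by a finite sequence of right-handed full twists, each along an unknotted circle that has linking number $\pm1$ with the knot at that stage.

\begin{lemma}\label{lem:twist}
If $K\rightsquigarrow K'$, then $[K]\geq[K']$ and $s^k(K)\geq s^k(K')$ for every field $k$.
\end{lemma}
\begin{proof}
Consider a single twist. Attach a $(-1)$-framed $2$-handle to $S^3\times[0,1]$ along the twisting circle. This gives $W\cong(S^3\times[0,1])\#\overline{\mathbb{CP}}{}^2$, containing an annulus $\Sigma$ from $K$ to $K'$ whose class generates $H_2(W)$.

Decorate $\Sigma$ by two arcs joining its ends. For every $\mathrm{Spin}^c$ structure $\fs$ on $W$, Zemke constructs a chain map $F_\fs\colon C(K)\to C(K')$ with the following properties.
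\begin{itemize}
\item It shifts $\gr_U$ by $\frac14\bigl(c_1(\fs)^2-2\chi(W)-3\sigma(W)\bigr)$, and it shifts $\gr_V$ by the same expression for $\fs-\PD[\Sigma]$ \cite{ZemkeGradings}.
\item It is a quasi-isomorphism after inverting $U$ and $V$, as $W$ is negative definite with $b_1(W)=0$ \cite{ZemkeGradings}.
\item Conjugation takes it, up to homotopy, to the map for $\overline\fs+\PD[\Sigma]$ with the two regions of the decoration exchanged \cite[Theorem~1.3]{ZemkeSums}.
\end{itemize}
The class $[\Sigma]$ is characteristic, so we can choose $\fs$ with $c_1(\fs)=\PD[\Sigma]$. Both grading shifts are then zero, and $\overline\fs+\PD[\Sigma]=\fs$.

The map $\iota$ is conjugation composed with the map of the product cobordism whose two arcs make a half turn. That half turn can be slid from one end of $\Sigma$ to the other. Thus $F_\fs\iota\simeq\iota F_\fs$, just as for concordances in \cite{ZemkeSums}, and $F_\fs$ is $\iota$-local.

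Over any field, Ren's adjunction inequality \cite{Ren} gives
\[
s^k(K')\leq s^k(K)-\chi(\Sigma)-[\Sigma]^2-\bigl|[\Sigma]\bigr|,
\]
where $|\cdot|$ is the $\ell^1$-norm on $H_2(W)=\Z$. The right-hand side equals $s^k(K)$.
\end{proof}

Let $D_+(J,t)$ be the $t$-twisted Whitehead double of $J$ with positive clasp, and let $O$ be the unknot. Our convention is that $D_+(O,-1)=T_{2,3}$ and $D_+(O,1)=4_1$. Adding a right-handed full twist to the band thus increases $t$ by one.

The knot $D_+(J,t)$ has unknotting number at most one and Arf invariant $t\bmod2$. If $t\leq\TB(J)$, it is strongly quasipositive of genus one, so it has $\tau=1$ and $s^k=2$; see \cite{RudolphTB,LN}. For $t>0$ the twist knot $D_+(O,t)$ has $\tau=0$. Finally, $D=D_+(T_{2,3},0)$ and $\TB(T_{2,3})=1$.

\begin{lemma}\label{lem:sandwich}
For every knot $K$ and band $b$ there are integers $t_-$ and $t_+>0$, both congruent to $\Arf(K_b)-\Arf(K)$ modulo $2$, such that for all knots $J$
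\[
K\#D_+(J,t_-)\ \rightsquigarrow\ K_b(J)\ \rightsquigarrow\ K\#D_+(J,t_+).
\]
\end{lemma}
\begin{proof}
Put the clasp and the tied knot $J$ inside a small ball that meets $b$ in a short segment. All twists below take place outside this ball, and they do not depend on $J$.

Suppose that in a diagram a segment of $b$ crosses a single strand of the knot. Think of the segment as one thick unoriented strand. There are two standard crossing circles at this crossing. Whichever strand lies on top, a right-handed full twist along one of these circles switches the crossing.

That circle encloses the two oppositely oriented edges of $b$ and one further strand, so its linking number with the knot is $\pm1$. The twist passes the band through the strand. Its only other effect is to add one right-handed full twist to the band.

To pass $b$ through itself, pass one segment through the two edges of the other, one edge at a time. This adds two right-handed full twists to $b$. The same moves can be made with left-handed twists throughout.

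Now slide the ends of $b$ along $K$ until they are adjacent. Since $S^3$ is simply connected, finitely many passes of $b$ through $K$ and through itself turn $b$ into a short unknotted band near a point of $K$, with some number $t$ of full twists. The knot $K_b(J)$ has then become $K\#D_+(J,t)$.

Using only right-handed twists defines $t_+$. Using only left-handed twists, and reading the sequence backwards, defines $t_-$. Passing $b$ through a strand and back again by right-handed twists increases $t_+$ by $2$, so we can arrange that $t_+>0$.

It remains to check the parity. Let $\ell$ be the linking number of the two-component link obtained from $K$ by surgery along $b$. This link is the oriented resolution of a crossing in the clasp, so $\ell\equiv\Arf(K_b)-\Arf(K)\pmod2$. The two edges of $b$ lie on different components of the link. Hence a pass through a strand of $K$ changes $\ell$ by $\pm1$, and so does the accompanying full twist of $b$. A pass of $b$ through itself changes $\ell$ by $\pm2$ and comes with two full twists. So the parity of $\ell$ never changes, and at the end $\ell=\pm t$.
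\end{proof}

We next compute the $\iota$-local classes of doubles. Say that a knot $K$ has \emph{short arrows} if $\Phi$, viewed as a differential on $\HFK(K)$, has one-dimensional homology. Equivalently, $U$ annihilates the torsion in $\mathit{HFK}^-(K)$. By symmetry $\Psi$ then has one-dimensional homology too, and these two homologies lie in Alexander gradings $\pm\tau(K)$.

Having short arrows is preserved by mirroring, reversal and connected sum. It holds for knots of unknotting number one, since $U^{n}$ annihilates the torsion when the unknotting number is $n$ \cite{AE}. The next lemma extends a calculation of \cite{HM} for thin knots; for the splitting in its proof, compare \cite{Petkova}.

\begin{lemma}\label{lem:short}
If $K$ has short arrows, $\tau(K)=0$ and $\Arf(K)=1$, then $[K]=[4_1]$.
\end{lemma}
\begin{proof}
A \emph{box} is a complex $B=\cR\otimes\Lambda z$ with $\partial=U\xi+V\eta$. It is the Koszul complex of a one-dimensional space $\F z$. Both $B$ and its dual are free resolutions of $\F$. For every complex $C$ this has two consequences, where we allow maps of any bidegree.
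\begin{itemize}
\item Homotopy classes of chain maps $f\colon B\to C$ correspond bijectively to elements of $\widehat H(C)$, through $f\mapsto[f(z)]$.
\item Dually, every functional on $\widehat H(C)$ is the coefficient of $\xi\eta z$ in some chain map $C\to B$.
\end{itemize}
The first statement also holds for skew maps, since $B$ has a skew automorphism that fixes $z$.

\smallskip
\emph{Step 1: the complex.} Suppose $\Phi\Psi a\neq0$ for a homogeneous $a\in\widehat H(C)$. Then $a$, together with a homogeneous functional that is nonzero on $\Phi\Psi a$, gives maps $B\to C\to B$ whose composite is an isomorphism. So a box splits off. Repeating this, we find
\[
C(K)\simeq C_0\oplus A,
\]
where $A$ is a sum of boxes and $\Phi\Psi=0$ on $H_0=\widehat H(C_0)$.

Choose a graded complement of $\Phi H_0+\Psi H_0$ in $H_0$. The maps $\Phi$ and $\Psi$ send this complement to $\Phi H_0+\Psi H_0$ and vanish on the latter. By the gradings, $H_0$ is therefore a representation of a union of quivers of type $\mathrm A$. It is thus a sum of zigzags, whose arrows are alternately $\Phi$ and $\Psi$.

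Each zigzag contributes $2$ to the sum of the dimensions of the $\Phi$-homology and the $\Psi$-homology, through its ends. Boxes contribute nothing. Since $K$ has short arrows, there is exactly one zigzag, and its ends have Alexander gradings $\pm\tau(K)=0$. The Alexander grading is strictly monotone along a zigzag, so $\dim H_0=1$.

We may therefore take $C(K)=\cR x\oplus A$, with $x$ in bidegree $(0,0)$. Then $\HFK(K)=\F x\oplus F$, where $F=\widehat H(A)$ is free over $\F[\Phi,\Psi]/(\Phi^2,\Psi^2)$.

\smallskip
\emph{Step 2: the involution.} We work in $\HFK(K)$. The cycles of $A$ have image $\Phi\Psi F$ in $F$, and $\iota$ is an isomorphism on the localized homology. Hence
\[
\iota x=x+\Phi\Psi a
\]
for some $a\in F$ of bidegree $(0,0)$.

Apply Lemma~\ref{lem:arf} with $P(M)=A$ and $d=u=v=0$. Here $\Tr(\alpha\beta)$ is the coefficient of $x$ in $\iota a$. Since $\Arf(K)=1$, this coefficient is $1$.

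From $\iota^2x=x$ we see that $\iota$ fixes $\Phi\Psi a$. Thus $y=a+\iota a$ is killed by $\Phi\Psi$, and so
\[
y=x+\Phi p+\Psi q
\]
for some homogeneous $p,q\in F$. Replace $a$ by $a+\Phi p$. This does not change $\Phi\Psi a$, and it brings $y$ to the form $x+\Psi q'$ with $q'\in F$.

The relation $\iota^2=1+\Phi\Psi$ gives $\iota y=y+\Phi\Psi a$. This says that $\Phi\iota q'=\Psi q'$. Consequently $\Psi q'$ is killed by both $\Phi$ and $\Psi$, so it lies in $\Phi\Psi F$. In summary,
\begin{equation}\label{eq:relations}
y\in x+\Phi\Psi F,\qquad \iota a=a+y,\qquad \iota y=y+\Phi\Psi a .
\end{equation}

\smallskip
\emph{Step 3: the local maps.} Let $E=\cR e\oplus B$, with $e$ and $z$ in bidegree $(0,0)$. Define a skew chain map $\iota_E$ that exchanges $\xi z$ with $\eta z$, fixes $\xi\eta z$, and satisfies
\[
\iota_Ez=z+e,\qquad \iota_Ee=e+\xi\eta z .
\]
Define $f\colon E\to C(K)$ as follows. On $B$ it is a chain map with $[f(z)]=a$. It sends $e$ to a cycle of bidegree $(0,0)$ that represents $y$; such a cycle exists by~\eqref{eq:relations}. The map $f$ is local.

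By~\eqref{eq:relations}, the skew chain map $f\iota_E+\iota f$ sends both $z$ and $e$ to zero in $\HFK(K)$. It is therefore null-homotopic on $B$. It is also null-homotopic on $\cR e$, because the homology of $\cR x\oplus A$ in bidegree $(0,0)$ injects into $\HFK(K)$. Thus $f$ is $\iota$-local.

The knot $4_1$ satisfies the hypotheses of the lemma. For it, $F$ has rank one and is generated by $a$, so $f$ is a homotopy equivalence. We conclude that $[4_1]\geq[K]$ for every $K$ as in the statement. Applying this to $-K$ gives $[K]\geq-[4_1]=[4_1]$.
\end{proof}

\begin{lemma}\label{lem:doubles}
If $t<\TB(J)$, then $[D_+(J,t)]=[D]+t[4_1]$.
\end{lemma}
\begin{proof}
Write $X_t=D_+(J,t)$. First let $t\leq\TB(J)$ be even. The knot $X_t\#-T_{2,3}$ has short arrows, $\tau=0$ and Arf invariant $1$. Lemma~\ref{lem:short} gives $[X_t]=[T_{2,3}]+[4_1]$. The same applies to $D$, so $[X_t]=[D]$.

For odd $t$ we use the following observation. If $\Arf(K_b)\neq\Arf(K)$, then Lemmas~\ref{lem:twist} and~\ref{lem:sandwich}, applied with the unknot tied into $b$, give
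\[
[K_b]\geq[K]+[D_+(O,t_+)]
\]
with $t_+$ odd and positive. By Lemma~\ref{lem:short} the last term is $[4_1]$.

Now $X_{n}$ is obtained from $X_{n+1}$ by changing a negative crossing to a positive one, and these two knots have different Arf invariants. Therefore
\[
[X_{t-1}]\geq[X_t]+[4_1]\geq[X_{t+1}]+2[4_1]=[X_{t+1}].
\]
If $t<\TB(J)$ is odd, both ends equal $[D]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $t_\pm$ from Lemma~\ref{lem:sandwich} and put $N=\max(t_-,t_+)+1$. Let $\TB(J)\geq N$. By Lemma~\ref{lem:twist},
\[
[K]+[D_+(J,t_-)]\ \geq\ [K_b(J)]\ \geq\ [K]+[D_+(J,t_+)].
\]
By Lemma~\ref{lem:doubles}, both ends equal $[K]+[D]+(\Arf(K_b)-\Arf(K))[4_1]$. The same inequalities hold for $s^k$, and there both ends equal $s^k(K)+2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main2} and Proposition~\ref{prop:sqp}}
We need a supply of companions. Since $D$ is a non-trivial strongly quasipositive knot, its zero-framed annulus is quasipositive; see \cite[Section~2]{BF}. This means that $\TB(D)\geq0$ \cite{RudolphTB}. Taking Legendrian connected sums, we see that the sum of $r$ copies of $D$ has $\TB\geq r-1$. So there are knots with Alexander polynomial one and arbitrarily large $\TB$.

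We also need two facts about a satellite $L(J)$ whose companion $J$ has Alexander polynomial one. Tying $J$ into a band and taking connected sum with $J$ are both operations of this kind.
\begin{enumerate}
\item[(a)] There is a locally flat concordance from $L(O)$ to $L(J)$ such that the group of $L(O)$ maps isomorphically, and the group of $L(J)$ maps surjectively, to the fundamental group of its complement. This is deduced in \cite[Section~3]{BF} from Freedman's theorem \cite{FQ}.
\item[(b)] The knots $L(O)$ and $L(J)$ have the same Alexander polynomial and isometric Blanchfield forms \cite{LM}. In particular they have the same Arf invariant.
\end{enumerate}
By the Seifert--van Kampen theorem, the property in (a) is preserved when concordances are stacked.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
There is a diagram of $K_1$ in which changing distinct crossings $c_1,\dots,c_n$ produces $K_0$. To find one, take a connected sum of diagrams of $K_0$ and $K_1$, and unknot one summand or the other. Choose disjoint small balls around the $c_i$.

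We define knots $L_0=K_1,L_1,\dots,L_n$ inductively, changing $L_{i-1}$ only inside the $i$-th ball.

If $c_i$ is negative, write its change as $L_{i-1}\mapsto(L_{i-1})_{b}$ with $b$ inside that ball. Choose $J$ with Alexander polynomial one and with $\TB(J)$ as large as Proposition~\ref{prop:main} requires for $L_{i-1}$ and $b$. Set $L_i=(L_{i-1})_{b}(J)$ and $\epsilon_i=1$.

If $c_i$ is positive, apply the same construction to $-L_{i-1}$, let $L_i$ be the negative of the result, and set $\epsilon_i=-1$.

In both cases, Proposition~\ref{prop:main} and (b) give
\begin{align*}
[L_i]&=[L_{i-1}]+\epsilon_i[D]+(\Arf(L_i)-\Arf(L_{i-1}))[4_1],\\
s^k(L_i)&=s^k(L_{i-1})+2\epsilon_i .
\end{align*}
Put $m=\sum_i\epsilon_i$ and $K=L_n\#(-m)D$, where a negative multiple of $D$ means a sum of copies of $-D$.

The knot $L_n$ is $K_0$ with knots of Alexander polynomial one tied into $n$ disjoint bands. So $K$ arises from $K_0$ by a sequence of satellite operations with such companions. The last two assertions of the theorem follow from (a) and (b).

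Also $\Arf(L_n)=\Arf(K_0)$ by (b), and $s^k(D)=2$. Summing the displayed equalities over $i$ gives the first two assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sqp}]
Present a genus $g$ Seifert surface $S$ of $K_0$ as a disk with $2g$ bands, attached in $g$ interlacing pairs. Let $S(J)$ be obtained by tying a zero-framed $J$ into each band, where $J$ has Alexander polynomial one. By (a), $P=\partial S(J)$ is topologically concordant to $K_0$. We show that $P$ has the required properties when $\TB(J)$ is large.

Make the spine of $S$ Legendrian, respecting the cyclic order of the edges at its vertex. The ribbon of this Legendrian graph differs from $S$ by some number of full twists in each band. Connected sum with a Legendrian representative of $J$ having Thurston--Bennequin number $r$ adds $r+1$ to the contact framing of an edge, and $r$ can be any integer at most $\TB(J)$. So for large $\TB(J)$ the surface $S(J)$ is the ribbon of a Legendrian graph. Such surfaces are quasipositive \cite{BI}. Thus $P$ is strongly quasipositive of genus $g$.

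The moves in the proof of Lemma~\ref{lem:sandwich} pass the bands of $S(J)$ through themselves and through one another. Using twists of one handedness at a time, we obtain $Q_-\rightsquigarrow P\rightsquigarrow Q_+$. Here each of $Q_\pm$ is a connected sum of $g$ knots, and each summand bounds a plumbing of two annuli with core $J$. The framings of these annuli do not depend on $J$.

For large $\TB(J)$ the annuli are quasipositive \cite{RudolphTB}, and so are their plumbings \cite{RudolphPlumbing}. Every summand therefore has genus one and $\tau=1$. Sato \cite{Sato} proved that any such knot is locally equivalent to $T_{2,3}$. By Lemma~\ref{lem:twist} there are local maps in both directions between $C(P)$ and the complex of the sum of $g$ positive trefoils.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} A.~Alishahi and E.~Eftekhary, \emph{Knot Floer homology and the unknotting number}, Geom. Topol. 24 (2020).
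\bibitem{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. 18 (2009).
\bibitem{BF} M.~Borodzik and P.~Feller, \emph{Up to topological concordance, links are strongly quasipositive}, J. Math. Pures Appl. 132 (2019).
\bibitem{DHST} I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).
\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.
\bibitem{HKL} M.~Hedden, S.-G.~Kim and C.~Livingston, \emph{Topologically slice knots of smooth concordance order two}, J. Differential Geom. 102 (2016).
\bibitem{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. 166 (2017).
\bibitem{HomSummand} J.~Hom, \emph{An infinite-rank summand of topologically slice knots}, Geom. Topol. 19 (2015).
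\bibitem{HomSurvey} J.~Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications 26 (2017).
\bibitem{KangPark} S.~Kang and J.~Park, \emph{Torsion in the knot concordance group and cabling}, preprint, 2022.
\bibitem{KimPark} M.~H.~Kim and K.~Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. 16 (2018).
\bibitem{LZ} L.~Lewark and C.~Zibrowius, \emph{Rasmussen invariants of Whitehead doubles and other satellites}, J. Reine Angew. Math. 816 (2024).
\bibitem{LM} C.~Livingston and P.~Melvin, \emph{Abelian invariants of satellite knots}, in: Geometry and topology, Lecture Notes in Math. 1167, Springer, 1985.
\bibitem{LN} C.~Livingston and S.~Naik, \emph{Ozsv\'ath--Szab\'o and Rasmussen invariants of doubled knots}, Algebr. Geom. Topol. 6 (2006).
\bibitem{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).
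\bibitem{Petkova} I.~Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. 4 (2013).
\bibitem{Ren} Q.~Ren, \emph{Lee filtration structure of torus links}, Geom. Topol. (2025).
\bibitem{Roberts} L.~Roberts, \emph{Some bounds for the knot Floer $\tau$-invariant of satellite knots}, Algebr. Geom. Topol. 12 (2012).
\bibitem{RudolphTB} L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. 119 (1995).
\bibitem{RudolphPlumbing} L.~Rudolph, \emph{Quasipositive plumbing (Constructions of quasipositive knots and links, V)}, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{Sato} K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, Selecta Math. 29 (2023).
\bibitem{ZemkeSums} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).
\bibitem{ZemkeGradings} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).
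\end{thebibliography}
\end{document}
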